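\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}

\title{A Short Proof That Color-Critical Graphs\\ Have Logarithmic Circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-critical graph is a minimal graph that cannot be colored with $k-1$ colors.
Shapira and Thomas proved that such a graph on $n$ vertices has circumference at least
$\log n/(100\log k)$. We give a short, self-contained proof, which produces a cycle of
length at least $\log n/\log(k-1)$ through any prescribed edge. It consists of a
pigeonhole estimate and a single induction, and it uses no decomposition of the graph
into blocks or $3$-connected pieces.
\end{abstract}

\section{Introduction}\label{intro}

We consider finite simple graphs, and all colorings are proper. A graph is
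\emph{$k$-critical} if it has no $(k-1)$-coloring, although each of its proper subgraphs
has one. Its \emph{circumference} is the maximum length of a cycle. For $k\ge4$ and
$n\ge k+2$, write $L_k(n)$ for the minimum circumference of an $n$-vertex $k$-critical
graph.

Dirac~\cite{D} conjectured that $L_k(n)$ tends to infinity with $n$, and Kelly and
Kelly~\cite{KK} proved this. The growth is slow: for each $k\ge4$, Gallai~\cite{G} found
infinitely many $n$ with
\[
L_k(n)\le\frac{2(k-1)}{\log(k-2)}\log n .
\]
Alon, Krivelevich and Seymour~\cite{AKS} showed that critical graphs contain paths of
logarithmic length, and deduced that $L_k(n)\ge2\sqrt{\log(n-1)/\log(k-2)}$.
The order of magnitude for fixed $k$ was determined by Shapira and Thomas~\cite{ST},
whose main theorem states that
\begin{equation}\label{STbound}
L_k(n)\ge\frac{\log n}{100\log k}\qquad\text{for all $k\ge4$ and $n\ge k+2$.}
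\end{equation}
They split the graph along its $2$-vertex cuts, turn the pieces into critical graphs, and
find long linkages in the pieces by means of a theorem of Bondy and Locke~\cite{BL}.

Later work on treedepth gives a shorter route to~(\ref{STbound}), although we have not
seen it recorded. Jaffke and Jansen~\cite[Section~3.2]{JJ} showed that a
non-$q$-colorable graph of treedepth $t$ has a non-$q$-colorable subgraph on at most
$q^t$ vertices. Bria\'nski, Joret, Majewski, Micek, Seweryn and Sharma~\cite{BJ} showed
that every edge of a $2$-connected graph of treedepth $t$ lies in a cycle of length at
least $t$. Together these give $L_k(n)\ge\log n/\log(k-1)$. Shan~\cite{S} and Segal and
Verstraete~\cite{SV} recently used~\cite{BJ} in the same way for tough graphs. Written out
in full, this route requires elimination forests and three inductions: one to bound the
order in terms of the treedepth, one to select a chain of blocks in a block tree, and one
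to find a long path through that chain.

The purpose of this paper is to give a direct proof with one induction and no outside
results. We prove the following.

\begin{theo}\label{main}
Let $k\ge4$, and let $G$ be a $k$-critical graph on $n$ vertices. Then every edge of $G$
lies in a cycle of length at least
\[
2+\frac{\log(n-1)}{\log(k-1)} .
\]
\end{theo}

Since $n\le(k-1)(n-1)$, the theorem of Shapira and Thomas follows.

\begin{coro}
If $k\ge4$ and $n\ge k+2$, then
\[
L_k(n)\ge\frac{\log n}{\log(k-1)}\ge\frac{\log n}{100\log k}.
\]
\end{coro}

This is essentially the bound that the treedepth route gives, so our contribution is the
proof. Section~\ref{overview} explains the idea and what is borrowed from earlier work.
Section~\ref{prelim} contains the two lemmas that use criticality, and
Section~\ref{secmain} contains the induction.

\section{Proof Overview}\label{overview}

We give each vertex set a weight, which is $1$ for the empty set and $n-1$ for the set of
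all vertices other than the ends of the prescribed edge. Deleting a vertex divides the
weight by at most $k-1$, and passing to a suitable component does not decrease it.
The proof of this is the argument of Alon, Krivelevich and Seymour~\cite{AKS}, in which
two colorings that agree on a cutset are glued together; see also~\cite[Lemma~2.1]{ST}.
The same recurrence appears in~\cite{JJ}.

It remains to reach the empty set with few deletions. As in~\cite[Lemma~5.2]{ST}
and~\cite[Lemma~4]{BJ}, we use induction on a statement about paths with two prescribed
ends $a$ and $b$. As in~\cite{BJ}, we discard one end and concatenate paths in what
remains. Two things are new. First, our inductive statement has no connectivity
hypothesis: we allow the deletions to stop at any set that is attached to the rest by at
most one vertex. Thus there is no need to restore $2$-connectivity after a deletion.
Second, we delete the vertex whose longest path from $a$ is \emph{shortest}. Whichever
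vertex the surviving set turns out to be attached to, there is then a path from $a$ to that
vertex long enough to pay for all the deletions made so far.

\section{Two Preliminary Lemmas}\label{prelim}

\paragraph{Notation.}
From now on $k\ge4$, $G$ is a $k$-critical graph on $n$ vertices, and $rs$ is an edge of
$G$. A \emph{neighbor} of a set $X\subseteq V(G)$ is a vertex outside $X$ that is adjacent
to a vertex of $X$, and $N(X)$ is the set of neighbors of $X$. We identify a component with
its vertex set.

For every vertex $v$ fix a coloring $\phi_v$ of $G\setminus v$ with colors
$1,\ldots,k-1$. By permuting colors we arrange that $\phi_v(r)=1$ and $\phi_v(s)=2$
whenever $v\notin\{r,s\}$. The \emph{weight} of a set $X\subseteq V(G)$ is
\[
w(X):=1+\max\bigl\{|F| : F\subseteq X\text{ and the colorings $\phi_v$ $(v\in F)$ all
agree on }N(X)\bigr\}.
\]
Thus $w(\emptyset)=1$ and $w(V(G)-\{r,s\})=n-1$.

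The first lemma is the familiar fact that critical graphs are $2$-connected.

\begin{lemma}\label{twocon}
Every nonempty set $D\subseteq V(G)-\{r,s\}$ has at least two neighbors.
\end{lemma}

\begin{proof}
Otherwise $G$ is the union of the proper subgraphs $G[D\cup N(D)]$ and $G\setminus D$,
which share at most one vertex. Both have $(k-1)$-colorings, and after a permutation of
colors these combine into a $(k-1)$-coloring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{weight}
Let $X\subseteq V(G)$ be nonempty. Then
\begin{enumerate}
\item[\rm(i)] $w(X)\le w(C)$ for some component $C$ of $G[X]$, and
\item[\rm(ii)] $w(X)\le(k-1)\,w(X-\{y\})$ for every $y\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ attain the maximum in the definition of $w(X)$; it is nonempty.

(i) Take $v\in F$, and let $C$ be the component of $G[X]$ containing $v$. Suppose that
some $u\in F$ lies outside $C$. Since $\phi_u$ and $\phi_v$ agree on
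$N(C)\subseteq N(X)$, using $\phi_u$ on $C$ and $\phi_v$ on $V(G)-C$ gives a
$(k-1)$-coloring of $G$, a contradiction. Hence $F\subseteq C$, and so
$w(C)\ge1+|F|=w(X)$.

(ii) Divide the vertices $v\in F-\{y\}$ into $k-1$ classes according to $\phi_v(y)$.
Within a class the colorings agree on $N(X)\cup\{y\}$, which contains $N(X-\{y\})$.
So each class has at most $w(X-\{y\})-1$ members, and
\[
w(X)=1+|F|\le2+(k-1)\bigl(w(X-\{y\})-1\bigr)\le(k-1)\,w(X-\{y\}).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

A path \emph{through} a set $X$ is a path all of whose internal vertices, if any, belong
to $X$. The statement that we prove by induction is the following.

\begin{lemma}\label{key}
Let $X\subseteq V(G)$, let $a,b$ be distinct vertices outside $X$, and let $p\ge0$ be an
integer such that no $a$--$b$ path through $X$ has more than $p$ internal vertices.
Then there is a set $D\subseteq X$, possibly empty, that has at most one neighbor in
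$X\cup\{a,b\}$ and satisfies
\[
w(X)\le(k-1)^p\,w(D).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} from Lemma~\ref{key}]
Let $P$ be a longest $r$--$s$ path in $G$, and let $p$ be its number of internal vertices.
Apply Lemma~\ref{key} with $X=V(G)-\{r,s\}$, $a=r$ and $b=s$. The resulting set $D$ is
empty by Lemma~\ref{twocon}, and hence $n-1\le(k-1)^p$. In particular $p\ge1$, so $P$ and
the edge $rs$ form a cycle. Its length is $p+2\ge2+\log(n-1)/\log(k-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
We use induction on $|X|$. If $a$ or $b$ is not a neighbor of $X$, and in particular if
$X=\emptyset$, take $D=X$. If $G[X]$ is disconnected, apply the induction hypothesis to the
component $C$ given by Lemma~\ref{weight}(i). The set obtained has no neighbor in $X-C$,
so it also serves for $X$. We may therefore assume that $G[X]$ is connected and that
$a,b\in N(X)$.

For $x\in X$, let $f(x)$ be the length of a longest $a$--$x$ path through $X$. Such a path
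has exactly $f(x)\ge1$ vertices in $X$. Choose $y\in X$ with $f(y)$ minimum. If $x\in X$
is adjacent to $b$, then $f(x)\le p$, and hence $f(y)\le p$.

An $a$--$y$ path through $X-\{y\}$ has at most $f(y)-1$ internal vertices. By
Lemma~\ref{weight}(ii) and the induction hypothesis for $X-\{y\}$ with ends $a,y$, there
is a set $Y\subseteq X-\{y\}$ with at most one neighbor in $X\cup\{a\}$ such that
\begin{equation}\label{first}
w(X)\le(k-1)\,w(X-\{y\})\le(k-1)^{f(y)}\,w(Y).
\end{equation}
If $Y=\emptyset$, take $D=\emptyset$. Otherwise, since $G[X]$ is connected and
$y\notin Y$, the set $Y$ has a neighbor $z\in X$. Thus
\begin{equation}\label{attach}
\text{$z$ is the only neighbor of $Y$ in $X\cup\{a\}$.}
\end{equation}

Let $P$ be an $a$--$z$ path through $X$ of length $f(z)$. It starts outside $Y$, and
by~(\ref{attach}) it could enter $Y$ only from $z$, which is its last vertex. So $P$
avoids $Y$. Consequently, if $Q$ is any $z$--$b$ path through $Y$, then $P\cup Q$ is an
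$a$--$b$ path through $X$, and so $Q$ has at most $p-f(z)\le p-f(y)$ internal vertices.
The induction hypothesis for $Y$ with ends $z,b$ now gives a set $D\subseteq Y$ with at
most one neighbor in $Y\cup\{z,b\}$ such that
\begin{equation}\label{second}
w(Y)\le(k-1)^{p-f(y)}\,w(D).
\end{equation}
By~(\ref{attach}), the set $D$ has no further neighbor in $X\cup\{a,b\}$. Finally,
(\ref{first}) and~(\ref{second}) give $w(X)\le(k-1)^p\,w(D)$.
\end{proof}

\end{document}
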